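# A short proof of optimal regularity for isotopy minimizers of the prescribed mean curvature functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarnataro and Stryker proved that a minimizing sequence for the prescribed mean curvature functional in an isotopy class subconverges to a union of locally ordered $C^{1,1}$ sheets. We give a short proof of their theorem, including boundary regularity. It uses none of the regularity theorems of Almgren–Simon, Meeks–Simon–Yau, De Lellis–Pellandini or Wang–Zhou. We also show by example that the free boundary clause of the theorem must distinguish regular from singular points.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a closed connected Riemannian 3-manifold, $h\in C^\infty(M)$ and $c=\sup|h|$. Write $|\cdot|$ for the area of a surface or the volume of a region, and put
$$\mathcal A(\Omega)=|\partial\Omega|-\int_\Omega h .$$
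Let $U$ be an open set with $C^1$ boundary and $\overline U\ne M$. Sets $E\subset U$ of finite perimeter satisfy the isoperimetric inequality $|E|\le C|\partial E|^{3/2}$. We assume that $U$ is so small that
$$c|E|\le\tfrac12|\partial E|\qquad\text{for all such }E. \tag{1}$$
The volume bound imposed in [SS, §14] implies (1).

An *isotopy in $U$* is a smooth isotopy of $M$ that starts at the identity and fixes $M\setminus U$ pointwise. Let $\Omega_0$ be an open set with smooth boundary transverse to $\partial U$, and let $\beta=\partial\Omega_0\cap\partial U$. Let $m$ be the infimum of $\mathcal A$ over the images of $\Omega_0$ under isotopies in $U$.

Let $\Omega_k$ be a minimizing sequence and $\Sigma_k=\partial\Omega_k\cap\overline U$. By compactness, along a subsequence,
$$\mathbf 1_{\Omega_k\cap U}\to\mathbf 1_\Omega\ \text{in }L^1,\qquad D\mathbf 1_{\Omega_k\cap U}\overset{*}{\rightharpoonup}D\mathbf 1_\Omega,\qquad \mathbf v(\Sigma_k)\rightharpoonup V .$$
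As in [SS], the mean curvature vector is defined by $\delta V(X)=\int X\cdot\vec H\,d\|V\|$. The first variation is *$c$-bounded* if $|\delta V(X)|\le c\int|X|\,d\|V\|$.

**Theorem** ([SS, Theorem 1.1]). *In $U$, the varifold $V$ is integer rectifiable with $c$-bounded first variation, and $\Omega$ can be taken open. Every $x\in U\cap\operatorname{spt}\|V\|$ has positive integer density $n_x$ and a neighbourhood $W$ in which (a)–(d) hold.*

**(a)** *$V=\sum_{i=1}^{n_x}\mathbf v(N_i)$, where the $N_i$ are $C^{1,1}$ surfaces with $c$-bounded first variation. They are tangent at $x$, and each lies on one side of every other.*

**(b)** *If $n_x=1$, then $\|V\|=|D\mathbf 1_\Omega|$, and $N_1$ is a smooth stable surface of mean curvature $h$ with respect to $\Omega$.*

**(c)** *Let $h(x)\ne0$. Then $n_x$ is $1$ or even. Suppose it is even, and the density is constant on $W'\cap\operatorname{spt}\|V\|$ for a connected open set with $x\in W'\subset W$. Then $V=n_x\mathbf v(N)$ in $W'$, with $N$ a smooth stable minimal surface. The set $\Omega\cap W'$ equals $W'\setminus N$ if $h(x)>0$, and is empty if $h(x)<0$.*

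**(d)** *Suppose $h(x)\neq0$, $n_x$ is even, and the density is not constant on $\operatorname{spt}\|V\|$ near $x$. Then $n_x=2$, and the mean curvature of each sheet points towards the other. The boundary $\Gamma$ of $N_1\cap N_2$ in $N_1$ has finite length. It consists of a relatively open regular part, which is a $C^{1,\alpha}$ curve, and a singular part, which is locally contained in a $C^{1,\alpha}$ curve.*

**(e)** *If $U$ is a sufficiently small geodesic ball, then near $\partial U$ we have $V=\mathbf v(N)$, where $N$ is a smooth stable surface with boundary $\beta$ and mean curvature $h$ with respect to $\Omega$.*

In [SS], connectedness of $W'$ is implicit, and (d) says that $\Gamma$ "is locally contained in a $C^{1,\alpha}$ curve". If this means one embedded curve near every point, it is false: in §8.2, $\Gamma$ is locally a pair of tangent parabolas. We have therefore stated (d) with the regular/singular dichotomy of the obstacle problem, the theory that [SS] cite for this clause.

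### 1.2. Earlier proofs

The only proof I know is that of [SS, §§4–15]. It reworks the theory of Almgren–Simon [AS] and Meeks–Simon–Yau [MSY] with volume terms: area comparison outside convex sets, the replacement theorem, the filigree lemma, reduction to stacked disks, and $\gamma$-reduction. It adds several lemmas on disentangling stacks. It also relies on [AS] for flatness of tangent cones, on Wang–Zhou [WZ1] for the step from $C^{1,\alpha}$ to $C^{1,1}$, and on De Lellis–Pellandini [DP] for multiplicity one at the boundary.

For $h=0$ and anisotropic energies, De Rosa–Halavati–Wang [DHW] recently gave a different argument. It keeps the reduction to stacked disks, and then uses White's minimizing disks, Hass–Scott gluing and Pitts' replacements.

### 1.3. What is new

Apart from the example in §8.2, the contribution is the proof. Three short arguments replace the machinery above.

1. An Euler characteristic count shows that the part of the surface in a small ball lies in a union of small disks. These disks may leave the ball, and we never push them back. It follows that *every* union of components in the ball can be varied separately, before any regularity is known (§3).
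2. Moving the vertex of one sector of a cone shows that a nearly minimizing embedded cone has a nearly geodesic link (§4). This one computation gives integer density, separation into sheets, and multiplicity one at the boundary.
3. The $C^{1,1}$ bound follows from Green's formula and an identity for mollified Hessians (§6.2).

Several ideas are borrowed. Cutting as many necks as possible comes from [MSY]. Lemma 4 is Dehn's switch; it is used in [AS, SS], as is the plan of applying Allard's theorem sheet by sheet. Comparison with cones goes back to Reifenberg. Averaging touching membranes comes from [SY, WZ1], and following a Hessian across scales from [ALS]. The maximum principle arguments follow [SS, WZ2], and the use of a wedge follows [DP].

### 1.4. Tools and conventions

We use linear elliptic theory [GT] and Alexander's theorem [Ha]. The latter implies that a sphere in a ball or handlebody bounds a ball, and that disjoint properly embedded disks cut a ball into balls. For a 2-varifold $V'$ with $c$-bounded first variation we use the following results of Allard.

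* **Monotonicity** [A1]. The density $\Theta$ exists, is upper semicontinuous, and satisfies $\Theta(x)\le(1+Cr)\|V'\|(B_r(x))/\pi r^2$ for small $r$, where $C=C(M,c)$.
* **Interior regularity** [A1]. If $\Theta\ge1$ almost everywhere, then $V'$ is rectifiable, and its support is a $C^{1,\alpha}$ surface near each point of density $1$.
* **Boundary regularity** [A2, §4]. Assume the first variation bound only off a smooth curve $\beta$. Suppose $\|V'\|(\beta)=0$ and $\Theta\ge1$ almost everywhere. Then near each point of $\beta$ of density $\frac12$, the support is a $C^{1,\alpha}$ surface with boundary $\beta$.

Results on the obstacle problem are needed only for $\Gamma$ and are stated in §8.

Surfaces made by cutting and pasting are piecewise smooth. We round their corners without comment, changing areas and enclosed volumes arbitrarily little.

Passing to the limit shows that no isotopy in $U$ decreases $\|V\|(M)-\int_\Omega h$. This gives all the stability assertions once the rest of the theorem is proved.

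## 2. Competitors

Let $\mathcal C$ be the class of surfaces obtained from $\partial\Omega_0\cap\overline U$ by finitely many of the following moves.

* An isotopy in $U$.
* A *compression*: if a solid cylinder $D\times[0,1]\subset U$ meets the surface exactly in $\partial D\times[0,1]$, replace this annulus by $D\times\{0,1\}$.
* A *deletion*: if the boundary of a closed 3-ball in $U$ misses the surface, remove the part of the surface inside the ball.

Each $\Sigma\in\mathcal C$ bounds a unique region that agrees with $\Omega_0$ outside $U$. Write $\mathcal A(\Sigma)$ for its energy, and put $\varepsilon(\Sigma)=\mathcal A(\Sigma)-m$. Call a sphere *trivial* if it bounds a ball in $U$.

**Lemma 1.** *We have $\varepsilon\ge0$ on $\mathcal C$. A deletion lowers $\mathcal A$ by at least half the deleted area. In particular, the trivial sphere components of $\Sigma\in\mathcal C$ have total area at most $2\varepsilon(\Sigma)$.*

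*Proof.* Suppose a compression or deletion turns $\Sigma$ into $\Sigma'$. Shrink the annulus to a thin tube, or shrink the ball towards a point. This gives surfaces $\Sigma^t$ isotopic to $\Sigma$ for which $|\Sigma^t\triangle\Sigma'|$ and the volume between $\Sigma^t$ and $\Sigma'$ tend to zero. The same holds after applying any fixed isotopy. So no move lowers the infimum of $\mathcal A$ over the isotopy class, and $\varepsilon\geq0$.

The second assertion is (1). The third follows by deleting the trivial spheres together with their contents. ∎

**Lemma 2.** *There is $a_0>0$ such that every compact $X\subset U$ with $\mathcal H^2(X)<a_0$ has a neighbourhood in which all embedded spheres are trivial.*

*Proof.* Each component of $\overline U$ has nonempty boundary, so it has a handle decomposition relative to the boundary with no 0-handles. The 1-handles, prolonged through the collar, are finitely many disjoint $C^1$ tubes $D^2\times[0,1]$ with ends on $\partial U$.

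Remove from $U$ one interior fibre $\{p\}\times[0,1]$ of each tube. What remains is an open thickening of the 2- and 3-handles, hence a disjoint union of open handlebodies. The projections of the tubes to $D^2$ are Lipschitz. So if $a_0$ is small, $X$ misses an interior fibre of each tube. ∎

**Lemma 3 (exchange).** *Let $\Sigma\in\mathcal C$ and let $P\subset\Sigma\cap U$ be a compact subsurface. Let $D\subset U$ be a union of disjoint disks with $\partial D=\partial P$, such that $\Sigma'=(\Sigma\setminus P)\cup D$ is embedded. Assume one of the following.*

1. *$P=\Sigma\cap K$ for a closed 3-ball $K\subset U$ with boundary transverse to $\Sigma$, and $D$ is properly embedded in $K$.*
2. *$P$ is a union of disjoint disks, and $|P|+|D|<a_0$.*

*Then $P+D$ is the mod 2 boundary of a region $E\Subset U$, contained in $K$ in case 1, and $\mathcal A(\Sigma')\ge m$. In particular,*
$$|P|\le|D|+c|E|+\varepsilon(\Sigma). \tag{2}$$

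*Proof.* Turn $D$ about $\partial D$ inside a thin tube, without crossing $\Sigma\setminus P$, and perturb its interior. This makes $D$ transverse to $\Sigma$, also along $\partial D$, at arbitrarily small cost. In case 1 we keep $D$ in $K$.

Compress $\Sigma$ along the subdisks of $D$ bounded by the intersection circles, innermost first, ending with the components of $D$ themselves. Each compression cuts the surface along a circle and caps both sides with disks. The result is $\Sigma'\sqcup Z\in\mathcal C$, where the closed surface $Z$ consists of the capped pieces of $P$.

In case 1, $Z$ lies in the balls into which $D$ cuts $K$. We delete it and obtain $\Sigma'\in\mathcal C$.

In case 2, the pieces of $P$ are planar. So $Z$ consists of spheres close to $P\cup D$, and these are trivial by Lemma 2. Deleting them with their contents gives a member of $\mathcal C$. It equals $\Sigma'$ minus some closed components that lie in balls in $U$. By (1), putting those components back does not lower $\mathcal A$.

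In both cases $E$ is the symmetric difference of the regions bounded by $\Sigma$ and $\Sigma'$. ∎

**Lemma 4 (uncrossing).** *Let $f$ immerse a finite disjoint union of disks in a 3-manifold. Suppose its only multiple points are finitely many disjoint transverse double circles, each with two interior circles as preimage. Then its image can be changed into a union of disjoint embedded disks with the same boundary. The change has arbitrarily small area and takes place in arbitrarily thin tubes around the double circles.*

*Proof.* Let $\sigma,\sigma'$ be the preimages of a double circle. If they bound disjoint subdisks, exchange these subdisks. If they are nested, cut out the annulus between them and glue it back with its ends interchanged.

In both cases the domain is again a union of disks, and the image and boundary are unchanged. The four half-sheets along the double circle are now joined in adjacent pairs, so rounding the two corners separates them. The other double circles are unaffected. Repeat. ∎

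## 3. Components can be varied separately

For $\Sigma\in\mathcal C$ put
$$\omega(\Sigma)=\sum_S\big(\chi(S)-1\big),$$
where $S$ runs over the components that are not trivial spheres. Only nontrivial spheres contribute positively, so $\omega(\Sigma)\le|\Sigma|/a_0$ by Lemma 2.

A closed connected surface in a ball is a trivial sphere or has $\chi\le0$. So a deletion never lowers $\omega$, and it raises $\omega$ unless only trivial spheres are deleted.

Consider all sequences in $\mathcal C$ that have $\varepsilon\to0$ and converge to our pair $(V,\Omega)$. Along them, $\limsup\omega$ is uniformly bounded above. Along the original sequence, $\omega$ is constant. Hence $\limsup\omega$ has a largest value $\omega^*\in\mathbb Z$.

The theorem concerns only $(V,\Omega)$, so we may change the sequence. Using Lemma 1, we assume from now on that
$$\omega(\Sigma_k)=\omega^*\quad\text{and no component of }\Sigma_k\text{ is a trivial sphere.}$$
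We write $\Omega_k$ for the corresponding regions and $\varepsilon_k=\varepsilon(\Sigma_k)$. Everything below applies equally to any subsequence.

**Proposition 5.** *There is $\delta>0$ with the following property. Let $k>1/\delta$, and let $K\subset U$ be a smooth closed 3-ball with boundary transverse to $\Sigma_k$. For each circle of $\Sigma_k\cap\partial K$ take the smaller disk it bounds in $\partial K$. Suppose the areas of these disks sum to less than $\delta$. Then there is a union $F\subset\Sigma_k\cap U$ of disjoint disks with*
$$\Sigma_k\cap K\subset F,\qquad\partial F\subset\partial K,\qquad|F|<a_0/4 .$$

*Proof.* Otherwise take counterexamples with $\delta\to0$. Any two of the smaller disks are nested or disjoint. Compress along them, innermost first, to get a surface $\Sigma_k'$ disjoint from $\partial K$. Let $\Sigma_k''=\Sigma_k'\setminus K$.

By Lemma 1 and the isoperimetric inequality, both new sequences have $\varepsilon\to0$ and converge to $(V,\Omega)$. Also, the trivial spheres of $\Sigma_k'$ have total area $o(1)$.

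Suppose a component $S$ of $\Sigma_k$ is cut by $q$ circles into $t$ pieces that become trivial spheres and $s$ other pieces. Form the connected graph with the pieces as vertices and the circles as edges. Its first Betti number is $b=q-t-s+1\ge0$. Each compression raises $\chi$ by $2$, so the contribution of $S$ to $\omega$ changes by
$$2q-2t-s+1=2b+s-1 .$$
If $b=s=0$, then $S$ is a sphere of area $o(1)$. It is then trivial by Lemma 2, which we have excluded. So the change is nonnegative, and it vanishes only when $b=0$ and $s=1$.

For large $k$ we thus have
$$\omega^*\ge\omega(\Sigma_k'')\ge\omega(\Sigma_k')\ge\omega(\Sigma_k)=\omega^*.$$
Equality has two consequences. Each graph is a tree with exactly one piece that does not become a trivial sphere, and this exceptional piece lies outside $K$.

Each branch attached to an exceptional piece is a tree of planar surfaces with one free boundary circle. It is therefore a disk. These disks are disjoint, cover $\Sigma_k\cap K$, and have total area $o(1)$. This is a contradiction. ∎

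Call a coordinate ball $B\Subset U$ *good* for a subsequence if $\|V\|(\partial B)=0$ and, along that subsequence, $\partial B$ is transverse to $\Sigma_k$ and the conclusion of Proposition 5 holds for $\overline B$.

In a good ball, let $P_k$ be any union of components of $\Sigma_k\cap\overline B$. It is the relative boundary of a region $E_k\subset B$. We call any subsequential limit $(V',E)$ of $(\mathbf v(P_k),E_k)$ a *part* of $V$ in $B$.

**Corollary 6.** *Let $(V',E)$ be a part of $V$ in $B$. For every diffeomorphism $\phi$ compactly supported in $B$ and $C^1$-close to the identity,*
$$\|V'\|(B)\le\|\phi_\#V'\|(B)+\int_{E\triangle\phi(E)}h\,(2\cdot\mathbf 1_\Omega-1). \tag{3}$$
*In particular, $V'$ has $c$-bounded first variation in $B$.*

*Proof.* Map the disks $F$ of Proposition 5 into $U$ by $\phi$ on $P_k$ and by the identity elsewhere. Both $\phi(P_k)$ and $F\setminus P_k$ are embedded. So after a small perturbation of $\phi$, Lemma 4 applies.

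It gives disks $D$ with $|F|+|D|<a_0$, which we may exchange for $F$ by Lemma 3. Up to arbitrarily small errors, the area changes by $|\phi(P_k)|-|P_k|$, and the new region is $\Omega_k\triangle E_k\triangle\phi(E_k)$. Hence
$$|P_k|\le|\phi(P_k)|+\int_{E_k\triangle\phi(E_k)}h\,(2\cdot\mathbf 1_{\Omega_k}-1)+\varepsilon_k .$$
Letting $k\to\infty$ gives (3).

For the flow $\phi_t$ of a vector field $X$ we have $|E_k\triangle\phi_t(E_k)|\le\int_0^t\int_{\phi_s(P_k)}|X|\,ds$. Pass to the limit, divide by $t$, and let $t\downarrow0$. This gives $-\delta V'(X)\le c\int|X|\,d\|V'\|$. The same holds for $-X$. ∎

## 4. Nearly minimizing cones

This section is Euclidean. Let $K$ be a convex body with piecewise smooth boundary. For a piecewise smooth Jordan curve $\gamma\subset\partial K$, let $a_K(\gamma)$ be the infimum of the areas of properly embedded disks in $K$ that span $\gamma$. We need two facts.

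First, disjoint curves $\gamma_i$ span *disjoint* disks of total area arbitrarily close to $\sum a_K(\gamma_i)$. To see this, add the disks one at a time in general position and apply Lemma 4.

Second, for every $p\in K$,
$$a_K(\gamma)\le\frac12\int|(\gamma-p)\times\dot\gamma|\,ds. \tag{4}$$
For interior $p$, the right side is the area of the cone over $\gamma$ with vertex $p$. This cone is embedded by convexity. We remove its singular tip by inserting a tiny homothetic copy of any spanning disk. For $p\in\partial K$, (4) follows by continuity.

Now let $K$ be the unit ball, or its half $\{|y|\le1,\ y_1\ge0\}$. We consider smooth Jordan curves in the unit sphere, or in the open hemisphere. In the half-ball we also allow the diameter $[-e_3,e_3]$ together with a smooth arc joining $\pm e_3$ through the open hemisphere, transverse to its boundary.

Let $\ell(\gamma)$ be the length of the spherical part of $\gamma$. Taking $p=0$ in (4) gives $a_K(\gamma)\le\ell(\gamma)/2$.

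**Lemma 7.** *Suppose $\ell(\gamma_j)$ is bounded and $a_K(\gamma_j)/\ell(\gamma_j)\to\frac12$. Then a subsequence of the spherical parts, parametrized by arclength, converges uniformly to a unit speed geodesic of length $\lim\ell(\gamma_j)$. If the spherical parts are closed, the limit is a great circle traversed once.*

*Proof.* Let $a_K(\gamma)\ge(1-\kappa)\ell/2$, where $\ell=\ell(\gamma)$ and $0<\kappa<\frac18$. Let $v=\gamma(s_0)$ be an interior point of the spherical part, and let $d$ be the spherical distance from $v$. For $|y|=1$,
$$|y-tv|\le1-t\cos d(y)+t^2/2 .$$
If the spherical part were closed and contained in $\{d\le1\}$, then (4) with $p=v/2$ would give $a_K(\gamma)\le\frac78\cdot\frac\ell2$, which is false. An arc with antipodal ends cannot lie in $\{d\le1\}$ either. In particular $\ell\ge2$.

Choose a generic $\rho\in(\frac12,1)$. The spherical part meets $\{d\le\rho\}$ in finitely many arcs. Let $\alpha$ be the one through $v$, with endpoints $p_1,p_2$. For small $\tau>0$ consider the convex body
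$$K'=\{y\in K:\ \angle(y,v)\le\rho,\ y\cdot v\ge\tau\}.$$
Take the cone over $\gamma$ with vertex $0$, and replace its tip inside $\frac\tau2K$ as above. This disk meets $K'$ in disjoint properly embedded disks, namely one truncated sector over each arc.

Replace the sector over $\alpha$ by the cone over its boundary with vertex $tv$, where $\tau<t<1$. Then uncross it from the other sectors inside $K'$. The result is an embedded disk spanning $\gamma$.

In (4), the radial edge ending at $p_i$ contributes at most $\frac t2\sin d(p_i)$. The inner edge of the sector contributes $O(\tau)$. Letting $\tau\to0$, we obtain
$$a_K(\gamma)\le\frac\ell2-\frac t2\,e+\frac{t^2\ell}4,\qquad e:=\int_\alpha\cos d\,ds-\sin d(p_1)-\sin d(p_2).$$
With $t=\sqrt\kappa$ this gives $e\le\frac32\ell\sqrt\kappa$.

On the other hand, $e=\int_\alpha(1-\dot d)\cos d\,ds$, where $\dot d\le1$ is the derivative along $\alpha$ in the direction away from $v$. Since $\cos d\ge\frac12$ on $\alpha$, we conclude that
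$$\operatorname{dist}_{S^2}(\gamma(s),\gamma(s_0))\ge|s-s_0|-3\ell\sqrt\kappa\qquad\text{whenever }|s-s_0|\le\tfrac12. \tag{5}$$

Apply (5) to $\gamma_j$ with $\kappa\to0$. By Arzelà–Ascoli, a subsequence converges to a locally distance preserving curve, that is, to a unit speed geodesic. A Jordan curve in an annulus has winding number $0$ or $\pm1$. So a closed limit covers its great circle once. ∎

## 5. Densities and sheets

### 5.1. Densities

Let $x\in U$. If $U$ is a small geodesic ball, we also allow $x\in\beta$. Choose coordinates $y$ centred at $x$ in which the metric is Euclidean at $0$. If $x\in\beta$, arrange also that $U=\{y_1>0\}$ and that $\beta$ is the $y_3$-axis.

Let $B_r$ be the coordinate ball and $K_r=\overline B_r\cap\overline U$. In $B_r$, Euclidean and Riemannian measurements agree up to factors $1+Cr$. Put
$$\mu(r)=\|V\|(B_r),\qquad L_k(r)=\operatorname{length}(\Sigma_k\cap\partial B_r),\qquad L=\liminf_kL_k .$$
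The coarea formula and Fatou's lemma give $L\le(1+Cr)\mu'$ almost everywhere. We use only radii for which $\|V\|(\partial B_r)=0$ and $\partial B_r$ is transverse to every $\Sigma_k$. Almost every radius has these properties.

Apply case 1 of Lemma 3, noting that $|E|\le Cr|\partial E|$ for $E\subset B_r$. For small $r$ we get
$$|\Sigma_k\cap K_r|\le(1+Cr)\sum_\gamma a_{K_r}(\gamma)+2\varepsilon_k, \tag{6}$$
where the sum is over the curves of $\Sigma_k\cap\partial K_r$.

If $x\in\beta$, we obtain (6) by applying the lemma to $K_r\cap\{y_1\ge\tau\}$ and letting $\tau\to0$ with $k$ fixed. Indeed, by transversality there are diffeomorphisms of $K_r$ onto these bodies that preserve $\Sigma_k$ and tend to the identity in $C^1$.

By (6) and (4) with $p=0$, we have $\mu\le(1+Cr)\frac r2\mu'$ almost everywhere. Since $\mu$ is nondecreasing, so is $e^{Cr}\mu(r)/r^2$. Hence the density $\theta$ of $V$ at $x$ exists and is finite.

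Suppose $x\in U\cap\operatorname{spt}\|V\|$. Taking $p\in\gamma$ in (4) gives $a_{K_r}(\gamma)\le\operatorname{length}(\gamma)^2/4$. Thus $0<\mu\le C(\mu')^2$, so $(\sqrt\mu)'\ge1/C$. Therefore $\theta>0$.

### 5.2. Slices

Since $\int_0^RL\le(\pi\theta+o(1))R^2$, there are radii $r\to0$ with $L(r)\le(2\pi\theta+o(1))r$. For each of them keep an infinite set of large indices $k$ with
$$L_k(r)\le L(r)+r^2,\qquad\varepsilon_k\le r^3,\qquad\big||\Sigma_k\cap K_r|-\mu(r)\big|\le r^3 .$$
Below, $o(1)$ tends to zero with $r$, uniformly in these $k$.

Let $\mathcal G$ be the set of curves of $\Sigma_k\cap\partial K_r$, dilated by $1/r$. Then $\sum_{\mathcal G}\ell(\gamma)\le2\pi\theta+o(1)$. Write $a=a_{K}$ for the unit ball or half-ball $K$. Suppose that a subset $\mathcal G^*\subset\mathcal G$ satisfies
$$\sum_{\mathcal G^*}a(\gamma)\ge\pi\theta-o(1). \tag{7}$$
By (6), $\mathcal G$ itself is such a subset.

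Since $a\le\ell/2$, we have $\sum_{\mathcal G^*}(\ell/2-a)\le\kappa^2$ for some positive $\kappa=o(1)$. Call a curve *long* if it belongs to $\mathcal G^*$ and satisfies $a\ge(1-\kappa)\ell/2$. The other curves of $\mathcal G^*$ have total length at most $2\kappa$. Consequently:

> The long curves have total spherical length $2\pi\theta+o(1)$, and Lemma 7 applies to them. All remaining curves of $\mathcal G$ have total spherical length $o(1)$.

**Proposition 8.** *At $x\in U$ the density of $V$ is an integer $n$. For every $\eta>0$ there are arbitrarily small $r$ such that, along a subsequence, $B_r$ is good and*
$$\Sigma_k\cap\overline B_r=P_k^0\sqcup P_k^1\sqcup\dots\sqcup P_k^n .$$
*Here $|P_k^0|\le\eta r^2$. For $i\ge1$, $P_k^i$ is a single component, and both $|P_k^i|$ and $\big|\int_{P_k^i}\nu\big|$ are within $\eta r^2$ of $\pi r^2$. The integral of the unit normal $\nu$ is Euclidean.*

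*Proof.* The smaller disks in $\partial B_r$ have total area at most $CL_k(r)^2\le Cr^2$. So Proposition 5 provides disks $F$, and $B_r$ is good. Let $\mathcal G^*$ consist of the dilated curves of $\partial F$.

Exchange $F$ for disjoint disks $D\subset\overline B_r$ that span $\partial F$ with nearly least area. Then $|D|\le Cr^2$, so case 2 of Lemma 3 applies. By (1) and (2), $|F|\le3|D|+2\varepsilon_k\le Cr^2$. The isoperimetric inequality then gives $|E|\le Cr^3$. Using (2) again,
$$|\Sigma_k\cap\overline B_r|\le|F|\le|D|+Cr^3 .$$
This proves (7) for $\mathcal G^*$.

By Lemma 7, each long curve is close to a great circle and has length $2\pi+o(1)$. So $\theta$ is an integer $n$, and for small $r$ there are exactly $n$ long curves. They bound different disks of $F$. They therefore lie on different components $P_k^1,\dots,P_k^n$ of $\Sigma_k\cap\overline B_r$.

By Stokes' theorem, $\int_P\nu=\frac12\oint_{\partial P}y\times dy$. This line integral is continuous under uniform convergence of curves of bounded length. Hence $\big|\int_{P_k^i}\nu\big|=(\pi+o(1))r^2$, and so $|P_k^i|\ge(\pi-o(1))r^2$. The total area is $(n\pi+o(1))r^2$, which gives the remaining bounds. ∎

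### 5.3. Sheets

**Lemma 9.** *Let $(V',E)$ be a part of $V$ in $B$. Then $V'$ has positive integer density at every $y\in B\cap\operatorname{spt}\|V'\|$. If this density is $1$, then near $y$ we have $V'=\mathbf v(N)$ for a $C^{1,\alpha}$ surface $N$, and $E$ is one side of $N$.*

*Proof.* The density exists by Corollary 6. Let $P_k,E_k$ define the part, and apply Proposition 8 at $y$ to that subsequence. Each $P_k^i$ with $i\ge1$ is contained in $P_k$ or disjoint from it. Letting $\eta,r\to0$ shows that the density of $V'$ at $y$ is an integer. For small $\eta,r$ and large $k$, it is the number of these components contained in $P_k$.

We have $\|V'\|\le\|V\|$, and $V$ has positive density on its support. By differentiation of measures, $V'$ has positive density $\|V'\|$-almost everywhere. By integrality and upper semicontinuity, its density is at least $1$ throughout its support in $B$.

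Suppose the density at $y$ is $1$. Allard's theorem gives $N$, and the multiplicity is $1$ by upper semicontinuity. Exactly one $P_k^i$ with $i\geq1$ lies in $P_k$. So the vector $D\mathbf 1_{E_k}(B_r(y))$ has length at least $(\pi-2\eta)r^2$. This bound passes to the limit because $\|V\|(\partial B_r(y))=0$.

Thus $\mathbf 1_E$ is nonconstant in arbitrarily small balls about $y$. It is locally constant off $N$, so $E$ is one side of $N$. ∎

Fix $x\in U\cap\operatorname{spt}\|V\|$ and apply Proposition 8 with $\eta,r$ small. Let $(V^i,E^i)$ be the parts defined by the $P_k^i$. By monotonicity, the density at $x$ is less than $1$ for $V^0$ and less than $2$ for the other $V^i$. These densities are integers with sum $n$. By Lemma 9, near $x$ we have
$$V^0=0,\qquad V=\sum_{i=1}^n\mathbf v(N_i).$$
Each $N_i$ is a $C^{1,\alpha}$ surface through $x$ with $c$-bounded first variation, and $E^i$ is one of its sides.

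For distinct $i,j\ge1$, the surfaces $P_k^i$ and $P_k^j$ are connected and disjoint. So one side of the first is disjoint from one side of the second. This property passes to the limit. Hence the $N_i$ are tangent at $x$ and ordered.

Finally, $\mathbf 1_{\Omega_k}-\sum_{i=0}^n\mathbf 1_{E_k^i}$ is constant mod 2 in $B_r$. So $\mathbf 1_\Omega$ switches value across each sheet, counted with multiplicity. We take $\Omega$ to be the open set formed by the components of $U\setminus\operatorname{spt}\|V\|$ on which $\mathbf 1_\Omega=1$.

## 6. Interior regularity

### 6.1. The equations

In coordinates $(\xi,z)\in\mathbb R^2\times\mathbb R$, write the sheets as graphs $u_1\le\dots\le u_n$ over a small disk, with $u_i(0)=0$. Inequality (3) is unchanged when $(\Omega,h)$ is replaced by $(U\setminus\Omega,-h)$. So we may assume that the region below $N_1$ lies in $\Omega$. Put $\sigma_i=(-1)^{i-1}$ and $h_i=h(\cdot,u_i)$.

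Each $u_i$ weakly solves the mean curvature equation with bounded right side. Difference quotients and the $L^p$ estimates [GT, Chapters 8–9] give $u_i\in W^{2,p}$ for all $p<\infty$, on a smaller disk. The mean curvature with respect to the upward normal $\nu_i$ is
$$H_i=-A_i:\nabla^2u_i+b_i,\qquad|H_i|\le c .$$
Here $A_i=A(\xi,u_i,\nabla u_i)$ and $b_i=b(\xi,u_i,\nabla u_i)$, where $A,b$ are smooth and $A$ is positive definite.

Varying all sheets together in (3) gives $\sum_i\int_{N_i}(H_i-\sigma_ih)\,X\cdot\nu_i=0$ for all $X$. Call a maximal set of indices whose functions agree at $\xi$ a *contact class* at $\xi$. Then, for almost every $\xi$ and every contact class $I$ at $\xi$,
$$\sum_{j\in I}H_j=\sum_{j\in I}\sigma_jh_j,\qquad\text{and the }H_j,\ j\in I,\text{ are equal.} \tag{8}$$
The second statement holds because $\nabla^2u_i=\nabla^2u_j$ almost everywhere on $\{u_i=u_j\}$.

Next use (3) to move $N_1$ alone downwards, or $N_n$ alone upwards. The function $\mathbf 1_\Omega$ is constant on the region swept out, and we obtain
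$$H_1\le h_1,\qquad H_n\ge\sigma_nh_n. \tag{9}$$

### 6.2. The $C^{1,1}$ bound

**Proposition 10.** *Each $u_i$ is $C^{1,1}$ near $0$.*

*Proof.* Fix $i$ and a Lebesgue point of $\nabla^2u_i$ near $0$. By an affine change of $\xi$, make this point the origin and arrange $A_i(0)=\mathrm{Id}$. We work on disks $\mathbb D_r$ with $r\le r_0$. Neither $r_0$ nor the constants below depend on the point.

Let $I(r)$ be the largest interval of indices containing $i$ in which each two consecutive functions agree somewhere in $\mathbb D_r$. It increases with $r$. So $(0,r_0]$ splits into at most $n$ intervals on which $I(r)$ is constant. On one such interval, let $v$ be the average of the $u_j$ with $j\in I(r)$.

Ordered functions have equal gradients where they touch, and $W^{2,8}\subset C^{1,3/4}$. So for $j\in I(r)$ we have $|A_j-\mathrm{Id}|+|b_j-b_i(0)|\le Cr^{3/4}$ on $\mathbb D_{3r}$. Hölder's inequality gives $\|\nabla^2u_j\|_{L^2(\mathbb D_{3r})}\le Cr^{3/4}$. Therefore
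$$\|\Delta u_j+H_j-b_i(0)\|_{L^2(\mathbb D_{3r})}\le Cr^{3/2}. \tag{10}$$

We claim that, for some constant $\lambda=\lambda(r)$,
$$\int_{\mathbb D_r}|u_i-v|\le Cr^4,\qquad\int_{\mathbb D_r}|\Delta v-\lambda|\le Cr^{5/2}. \tag{11}$$
For the first bound, let $j,j+1\in I(r)$. The function $w=u_{j+1}-u_j\ge0$ vanishes at some $p\in\mathbb D_r$. By (10), $\|\Delta w\|_{L^2(\mathbb D_{3r})}\le Cr$. By Green's formula, for $s\le2r$ the mean of $w$ on $\partial\mathbb D_s(p)$ is
$$\frac1{2\pi}\int_{\mathbb D_s(p)}\log\frac s{|\xi-p|}\;\Delta w\,d\xi\le Cr^2 .$$
Integrate in $s$ and sum over $j$.

For the second bound, note that at each point of $\mathbb D_r$ the set $I(r)$ is a union of contact classes. By (8), $\sum_{I(r)}H_j$ agrees there with the Lipschitz function $\sum_{I(r)}\sigma_jh_j$. Now average (10) over $j$. This proves (11).

Let $\varphi$ be a radial mollifier supported in $\mathbb D_1$. Put $\varphi_r=r^{-2}\varphi(\cdot/r)$ and $M_r(u)=\int\varphi_r\nabla^2u$. Since $\varphi$ is radial, $\xi\varphi=\nabla\psi$ for some $\psi\in C_c^\infty(\mathbb D_1)$. Hence $r\partial_r\varphi_r=-\Delta[\psi(\cdot/r)]$. Integrating by parts gives
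$$M_r(u)=r^{-4}\!\int(\nabla^2\varphi)(\xi/r)\,u,\qquad\partial_rM_r(u)=-r^{-3}\!\int(\nabla^2\psi)(\xi/r)\,(\Delta u-\lambda).$$
By (11), $|M_r(u_i)-M_r(v)|\le C$ and $|\partial_rM_r(v)|\le Cr^{-1/2}$.

So the continuous function $r\mapsto M_r(u_i)$ oscillates by at most $C$ on each of our at most $n$ intervals. It is bounded at $r_0$. Letting $r\to0$ gives $|\nabla^2u_i(0)|\le C$. ∎

This proves (a). If $n=1$, then (8) says $H_1=h_1$, and Schauder theory gives (b).

### 6.3. Multiplicities

For $i<j$ and $w=u_j-u_i$, Proposition 10 gives
$$H_i-H_j=A_i:\nabla^2w+(A_j-A_i):\nabla^2u_j+b_i-b_j=A_i:\nabla^2w+O(w+|\nabla w|). \tag{12}$$
Also $w\ge0$ and $w(0)=0$. By the strong maximum principle [GT, Theorem 9.6], the inequality $H_i-H_j\le Cw$ therefore forces $u_i\equiv u_j$.

Assume $h(x)\ne0$, and shrink the neighbourhood so that $h$ has one sign.

*Suppose $n$ is odd.* By (9), $H_1-H_n\le h_1-h_n\le C(u_n-u_1)$, so all sheets coincide. Then (9) gives $H_1=h_1$, while (8) gives $nH_1=h_1$. Hence $n=1$.

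*Suppose $n$ is even.* If $h<0$, then (9) gives $H_1<0<H_n$. This forces $u_1\equiv u_n$, which is absurd. So $h>0$. Without our normalization, this says that the two regions outside all the sheets lie in $\Omega$ if $h>0$, and in its complement if $h<0$.

Continue with $n$ even and $h>0$, and apply these two conclusions at all nearby points. The region just below $N_j$ lies in $\Omega$ exactly when $j$ is odd. So every contact class either is a singleton or runs from an odd index to an even index. By (8), almost everywhere,
$$H_j=\sigma_jh_j\ \text{ where }N_j\text{ touches no other sheet},\qquad H_j=0\ \text{ elsewhere}. \tag{13}$$

If $n\ge4$, then $H_2\le0\le H_{n-1}$, so $u_2\equiv u_{n-1}$. The only permitted contact class containing $2,\dots,n-1$ is $\{1,\dots,n\}$. So all sheets coincide.

Wherever all sheets coincide on an open set, they are minimal by (13), and hence smooth. In the situation of (c), $\mathbf 1_\Omega$ is almost everywhere constant on $W'$, and we determined its value above. This proves (c).

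If the density is not constant near $x$, then $n=2$, and (13) gives $H_1\ge0\ge H_2$. This proves (d), except for the assertions on $\Gamma$, which are proved in §8.

## 7. Boundary regularity

Let $U$ be the geodesic ball of radius $R$ about $o$, and put $\rho=\frac12(\operatorname{dist}(o,\cdot)^2-R^2)$. For small $R$ we have $\operatorname{div}_\pi\nabla\rho>c|\nabla\rho|$ on $\overline U$, for all 2-planes $\pi$.

**A wedge.** Let $\psi$ be a smooth function with regular zero set $\partial\Omega_0$. For small $\epsilon>0$, each function $f=\rho\pm\epsilon\psi$ satisfies the same strict inequality as $\rho$, and $\nabla f$ points outwards along $\partial U$.

Fix $s>0$. Let $\zeta$ be smooth and nondecreasing, with zero set $(-\infty,s]$, and put $X=-\zeta(f)\nabla f$. This field vanishes near $\beta$, and its forward flow maps $U$ into $U$. So the moving part of each $\Sigma_k$ stays in a compact subset of $U$, and its motion is induced by an isotopy in $U$. Estimating the swept volume as in Corollary 6, we get
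$$0\le\delta V(X)+c\int|X|\,d\|V\|\le\int\zeta(f)\big(c|\nabla f|-\operatorname{div}_\pi\nabla f\big)\,dV .$$
Hence $f\le s$ on $\operatorname{spt}\|V\|$. Letting $s\to0$ and using both signs gives
$$\operatorname{spt}\|V\|\subset\{\rho\le-\epsilon|\psi|\}.$$
In particular, the support meets $\partial U$ only in $\beta$. So $V$ has $c$-bounded first variation in $M\setminus\beta$. By §5.1 the density is finite at every point of $\beta$, so $\|V\|(\beta)=0$.

**The density is $\frac12$.** Fix $x\in\beta$ and use the coordinates of §5.1. At $x$ we have $d\rho(e_2)=0$ and $d\psi(e_2)\ne0$. So near $x$, a thin closed double cone $Z$ about the $y_2$-axis has $\|V\|(Z)=0$. By the coarea formula, along a subsequence the length of $\Sigma_k\cap Z\cap\partial B_r$ tends to zero for almost every small $r$.

Apply §5.2 with $\mathcal G^*=\mathcal G$, using such radii and taking $k$ so large that this length is $o(r)$. The long curves subconverge to geodesics in the closed hemisphere that avoid $\pm e_2$.

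The only great circle in the closed hemisphere is its boundary, which contains $\pm e_2$. So for small $r$, no closed spherical curve is long. The slice contains exactly one arc. Its length is at least $\pi$, so it is long.

The limit of this arc is a geodesic from $e_3$ that avoids $\pm e_2$. It therefore crosses the open hemisphere to $-e_3$. It must end there, since otherwise it would leave the hemisphere. Hence $2\pi\theta=\pi$.

By Allard's boundary theorem, the support near $x$ is a $C^{1,\alpha}$ surface with boundary $\beta$. By (a), its multiplicity is locally constant off $\beta$. This multiplicity is $1$ because $\theta=\frac12$. By (b) the surface has mean curvature $h$, and boundary Schauder theory makes it smooth up to $\beta$. This proves (e).

## 8. The free boundary

### 8.1. Reduction to the classical obstacle problem

As in [SS], the assertions on $\Gamma$ come from the obstacle problem. The arguments are standard, and we include them for completeness.

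In case (d), put $w=u_2-u_1$, $G=\{w>0\}$ and $d=\operatorname{dist}(\cdot,\{w=0\})$. Then $\Gamma$ is the graph of $u_1$ over $\partial G$.

We have $w+|\nabla w|\le Cd$. Rescaled Schauder estimates for (13) give $|\nabla^3u_i|\le C/d$ in $G$. So the product of $w$ or $\nabla w$ with any smooth function of the 2-jets of $u_1,u_2$ is Lipschitz, when extended by zero off $G$.

Put $\hat A=A_1/\sqrt{\det A_1}$. Then (12) and (13) give
$$\hat A:\nabla^2w=q_1\mathbf 1_G,\qquad\operatorname{div}(\hat A\nabla w)=q_2\mathbf 1_G, \tag{14}$$
where $\hat A,q_1,q_2$ are Lipschitz and $q_1,q_2>0$ near $0$.

**Finite length** (following [Ca]). Let $v$ be a partial derivative of $w$. Differentiating the first equation in (14) shows that $\operatorname{div}(\hat A\nabla v)$ is bounded in $G$. Test with a cutoff times the truncation of $v$ at $\pm s$; this test function vanishes off $G$. Locally we get $\int_{\{|v|<s\}}|\nabla v|^2\le Cs$. Since $|\nabla^2w|\ge1/C$ in $G$, it follows that
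$$|G\cap\{|\nabla w|<s\}|\le Cs.$$

For $p\in G$, the maximum principle applied to $w-|\xi-p|^2/C$ gives $\sup_{\mathbb D_s(p)}w\ge s^2/C$. By continuity this also holds for $p\in\partial G$. For such $p$ we have $|\nabla w|\le Cs$ on $\mathbb D_{2s}(p)$, and hence $|G\cap\mathbb D_{2s}(p)|\ge s^2/C$. So at most $C/s$ of these disks can be disjoint. Thus $\mathcal H^1(\Gamma)<\infty$, after shrinking $W$.

**Structure.** The metric $\hat A^{-1}$ has $C^{1,\alpha}$ isothermal coordinates [Ch]. In them, (14) becomes $\Delta w=f\mathbf 1_{\{w>0\}}$ with $0<f\in C^{0,\alpha}$.

Let $\mathcal Q$ be the set of nonnegative quadratic forms $Q$ with $\Delta Q=\frac12$. Put
$$\mathcal W(v)=\int_{\mathbb D_1}(|\nabla v|^2+v)-2\int_{\partial\mathbb D_1}v^2-\Theta_0,$$
where the constant $\Theta_0$ is chosen so that $\mathcal W=0$ on $\mathcal Q$. We quote two results.

* ([Ca]; for Hölder $f$, [FGS, §4].) The regular points of $\partial G$ form a relatively open curve of class $C^{1,\alpha'}$ for some $\alpha'>0$. At each remaining (singular) point $p$, the functions $w_r=w(p+r\,\cdot)/(2f(p)r^2)$ converge in $C^1(\overline{\mathbb D}_1)$ to some $Q_p\in\mathcal Q$. The convergence is uniform on compact sets of singular points.
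* ([We]; [CSV, Theorem 1] in dimension two.) There is $\epsilon>0$ with the following property. Let $z\ge0$ be a 2-homogeneous $H^1$ function, sufficiently close to $\mathcal Q$ in $L^2(\partial\mathbb D_1)$, with $\mathcal W(z)\le1$. Then some $v\ge0$ with the same trace has $\mathcal W(v)\le(1-\epsilon)\mathcal W(z)$. (If $\mathcal W(z)<0$, take $v=z$.)

Let $p$ be singular. Put $e(r)=\mathcal W(w_r)$ and $g(r)=\|r\partial_rw_r\|^2_{L^2(\partial\mathbb D_1)}$. Let $z_r$ be the 2-homogeneous extension of the trace of $w_r$. Weiss's identity [CSV, §2] reads
$$re'=4(\mathcal W(z_r)-e)+g .$$
The function $w_r$ minimizes $\mathcal W$ among nonnegative functions with its trace, up to an error $Cr^\alpha$. So the second quoted result gives
$$re'\ge\lambda e+g-Cr^\alpha\qquad\text{for every sufficiently small }\lambda\ge0 .$$
A fixed small $\lambda\in(0,\alpha)$ gives $e(r)\le Cr^\lambda$. The inequality with $0$ in place of $\lambda$, together with $e(0+)=0$, then gives $\int_0^rg(s)\,ds/s\le Cr^\lambda$. Summing over dyadic scales,
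$$\|w_r-Q_p\|_{L^2(\partial\mathbb D_1)}\le Cr^{\lambda/2},$$
locally uniformly in $p$.

Compare these expansions at two singular points $p,p'$ on a disk of radius $2|p-p'|$. This shows that the polynomials $2f(p)Q_p(\cdot-p)$ satisfy Whitney's compatibility conditions. They are therefore the 2-jets of a single function $\Phi\in C^{2,\lambda/2}$.

Given $p$, choose a direction $\tau$ with $\partial_\tau^2\Phi(p)\ne0$. Near $p$, the singular set lies in the $C^{1,\lambda/2}$ curve $\{\partial_\tau\Phi=0\}$. This completes the proof of the theorem. ∎

### 8.2. The free boundary need not lie in one embedded curve

Double points are familiar in the obstacle problem [Sc, Sa]. Here is one for the present problem, placed in a large flat torus.

Let $\mathcal Mu=\operatorname{div}(\nabla u/\sqrt{1+|\nabla u|^2})$. Choose a compact set $T\subset\mathbb R^2$ that equals $\{|\xi_2|\le\xi_1^2\}$ near $0$ and is smoothly bounded elsewhere. By the Cauchy–Kovalevskaya theorem, near $0$ there are solutions $u_\pm$ of $\mathcal Mu=1$ with zero Cauchy data on the parabolas $\xi_2=\pm\xi_1^2$.

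Put $u=0$ on $T$. Just outside $T$, use a partition of unity to join $u_\pm$ near $0$ to $\frac12\operatorname{dist}(\cdot,T)^2$ elsewhere. Near $T$, the function $u$ is $C^{1,1}$ and is positive off $T$. It satisfies $\mathcal Mu=h\mathbf 1_{\{u>0\}}$ for a smooth positive function $h=h(\xi)$ equal to $1$ near $0$.

Let $T'$ be a smoothly bounded neighbourhood of $T$. Let $U$ be $T'\times(-\tau,\tau)$ with its edges rounded, where $\tau=2\sup_{T'}u$. As $T'$ shrinks to $T$, the volume of $U$ tends to zero, so the smallness hypothesis holds.

Take smooth $u_k>0$ that equal $u$ near $\partial T'$ and converge to $u$ in $C^1$. The regions $\Omega_k=\{|z|>u_k\}$, extended in a fixed way outside $U$, are isotopic in $U$.

These regions form a minimizing sequence. Indeed, inside $U$ any competitor consists of disjoint upper and lower regions $E_\pm$. Up to a constant, its energy is
$$\sum_\pm\Big(|\partial E_\pm\cap U|-\int_{E_\pm\cap\{u>0\}}h\Big)-\int_{(E_+\cup E_-)\cap\{u=0\}}h .$$
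The unit fields $(\nabla u,\mp1)/\sqrt{1+|\nabla u|^2}$ have divergence $h\mathbf 1_{\{u>0\}}$. By the divergence theorem, the regions $\{\pm z>u\}$ minimize the two brackets. They also fill $U\cap\{u=0\}$ up to a null set, so they minimize the last term. The energies of $\Omega_k$ converge to this minimum.

The limit has sheets $z=\pm u$. Near the origin, $\Gamma$ is the union of the two tangent parabolas, which lies in no embedded curve.

## References

[A1] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[A2] W. K. Allard, *On the first variation of a varifold: boundary behavior*, Ann. of Math. 101 (1975). See also T. Bourni, arXiv:1008.4728.

[ALS] J. Andersson, E. Lindgren, H. Shahgholian, *Optimal regularity for the no-sign obstacle problem*, Comm. Pure Appl. Math. 66 (2013).

[AS] F. Almgren, L. Simon, *Existence of embedded solutions of Plateau's problem*, Ann. Scuola Norm. Sup. Pisa 6 (1979).

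[Ca] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).

[Ch] S.-S. Chern, *An elementary proof of the existence of isothermal parameters on a surface*, Proc. Amer. Math. Soc. 6 (1955).

[CSV] M. Colombo, L. Spolaor, B. Velichkov, *A logarithmic epiperimetric inequality for the obstacle problem*, Geom. Funct. Anal. 28 (2018); arXiv:1708.02045.

[DHW] A. De Rosa, A. Halavati, L. Wang, *Min-max construction of anisotropic minimal surfaces with genus bound*, arXiv:2606.30098.

[DP] C. De Lellis, F. Pellandini, *Genus bounds for minimal surfaces arising from min-max constructions*, J. Reine Angew. Math. 644 (2010).

[FGS] M. Focardi, M. S. Gelli, E. Spadaro, *Monotonicity formulas for obstacle problems with Lipschitz coefficients*, Calc. Var. Partial Differential Equations 54 (2015).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.

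[Ha] A. Hatcher, *Notes on Basic 3-Manifold Topology*.

[MSY] W. Meeks, L. Simon, S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).

[Sa] M. Sakai, *Regularity of free boundaries in two dimensions*, Ann. Scuola Norm. Sup. Pisa 20 (1993).

[Sc] D. Schaeffer, *Some examples of singularities in a free boundary*, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[SS] L. Sarnataro, D. Stryker, *Optimal regularity for minimizers of the prescribed mean curvature functional over isotopies*, arXiv:2304.02722.

[SY] O. Savin, H. Yu, *On the multiple membranes problem*, arXiv:1801.05523.

[We] G. Weiss, *A homogeneity improvement approach to the obstacle problem*, Invent. Math. 138 (1999).

[WZ1] Z. Wang, X. Zhou, *Improved $C^{1,1}$ regularity for multiple membranes problem*, arXiv:2308.00172.

[WZ2] Z. Wang, X. Zhou, *Existence of four minimal spheres in $S^3$ with a bumpy metric*, arXiv:2305.08755.
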